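\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{contribution}{Contribution}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ber}{\operatorname{Ber}}

\title{Gibbs measures on bounded-degree graphs are invariant for probabilistic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probabilistic cellular automaton (PCA) updates all spins at once, independently given the current configuration, by rules which read a bounded neighbourhood. Reversible PCAs with positive rates are known to preserve only special Gibbs measures, and the square-lattice Ising model is not among them. We show that the restriction disappears when reversibility is dropped. For every finite-valued interaction of finitely many spin states on a graph of maximum degree $\Delta$, we construct a PCA with positive rates, on the same spin space, which leaves all Gibbs measures of the interaction exactly invariant. Its range is $O(\log\Delta)$, whatever the temperature and the number of states. For periodic interactions on $\Z^d$ the rule is spatially periodic, and period $8$ suffices for the square-lattice Ising model. The construction regenerates spins with a state-dependent probability, and extracts the randomness which neighbouring sites must share from the configuration itself.
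\end{abstract}

\section{Introduction}
This paper concerns Markov chains on a product space $S^V$, where $S$ is finite and $V$ is the vertex set of a graph, whose transition kernel is a product measure:
\begin{equation}\label{eq:pca}
P(\sigma,\cdot)=\bigotimes_{x\in V}p_x(\cdot\mid\sigma).
\end{equation}
Such a chain is a \emph{probabilistic cellular automaton} (PCA) of \emph{range} $R$ if $p_x(\cdot\mid\sigma)$ depends only on the spins within distance $R$ of $x$. It has \emph{positive rates} if $p_x(s\mid\sigma)>0$ for all $x,s,\sigma$. General references are \cite{Toom} and \cite{LMS}.

When spins are updated one at a time, Glauber dynamics provides a local chain for any given Gibbs measure. The corresponding problem for parallel updating is the following.
\begin{quote}
Given a Gibbs measure $\mu$ for a short-range interaction, find local rules $p_x$ such that $\mu$ is invariant for \eqref{eq:pca}.
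\end{quote}
It is formulated in this way by \citet[Section 1]{DSS}, who point out that existence cannot be taken for granted. As in their formulation, the rule may depend on the site. We require positive rates. This excludes trivial answers such as the identity, and makes $\mu$ the unique invariant law when $V$ is finite.

For reversible PCAs the answer has long been known to be negative; see \cite{Dawson}, \cite{KV} and \cite{GJH}. Detailed balance forces the invariant law into a special form which excludes the square-lattice Ising model. This is often presented as a basic difference between parallel and sequential dynamics, for instance in \cite{DLR} and \cite{Maes}. The exact solutions known to us rely on special algebraic identities. Examples are Markov chains on the line, \cite{Toom} and \cite{CM}, and the star--triangle construction of \cite{Domany}.

For general pair interactions, \cite{DSS} obtained an approximate solution. Under a Dobrushin condition, the invariant law of their PCA is close to $\mu$ in total variation, provided the probability of flipping a given spin is $o(|V|^{-1/2})$. \cite{PSS} proved a counterpart for the low-temperature Ising model. Exact parallel samplers are available outside the class \eqref{eq:pca}. Checkerboard schemes use a clock, and the distributed algorithms of \cite{FSY} let neighbours see each other's random choices.

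The difficulty in \eqref{eq:pca} is precisely that neighbours cannot see each other's random choices. We overcome it in two stages. First we build a $\mu$-invariant kernel in which sites regenerate from the uniform law, and in which the sites of a large block need to share very little randomness. This stage uses auxiliary variables in the manner of \cite{Nummelin} and \cite{ES}. The regeneration probability is inversely proportional to the local Gibbs weight, as is the state-dependent regeneration rate of \cite{WPRS}. Then we replace the shared randomness by a few spins of the current configuration. Those spins have a law we cannot choose, and they and their neighbours must themselves be randomised in the same step. The main work is to show that the resulting errors can be cancelled exactly.

\subsection{Summary of results}
Section~\ref{sec:automaton} defines a class of automata, and Section~\ref{sec:invariance} uses it to solve the problem.

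\begin{contribution}[Invariance: Theorem~\ref{thm:main}]
For any interaction on a finite or countable graph with degrees at most $\Delta$, there is a PCA with positive rates and range $O(\log\Delta)$ for which every Gibbs measure is invariant. For bounded interactions the rates are bounded below independently of the size of the graph.
\end{contribution}

No condition on the temperature is needed, and many-body interactions are allowed. In Section~\ref{sec:limiting} we record, by a standard entropy argument, that the automaton mixes in $O(\log|V|)$ steps under the usual high-temperature hypotheses. Section~\ref{sec:examples} treats lattices.

\begin{contribution}[Lattice models: Corollaries~\ref{cor:lattice} and \ref{cor:ising}]
For a periodic finite-range interaction on $\Z^d$ the rule can be chosen periodic. For the Ising model on $\Z^2$, at any temperature and field, one can take period $8$ and range $8$ in the $\ell^\infty$ distance.
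\end{contribution}

We do not obtain a rule which commutes with all translations of $\Z^d$. This and other limitations are discussed in Section~\ref{sec:conclusions}. Two auxiliary lemmas are proved in the Appendix.

\section{The regenerative automaton}\label{sec:automaton}
Let $G=(V,E)$ be a finite or countable graph with degrees at most $\Delta$, where $\Delta\ge2$, and let $|S|=q\ge2$. A \emph{clique} is a non-empty set of pairwise adjacent vertices. An \emph{interaction} $\Phi$ assigns a function $\Phi_A:S^A\to\mathbb R$ to each clique $A$. A probability measure $\mu$ on $S^V$ is a \emph{Gibbs measure} for $\Phi$ if, for every finite $K\subset V$, the conditional law of $\sigma_K$ given $\sigma_{V\setminus K}$ is proportional to
\begin{equation}\label{eq:dlr}
\exp\Big(-\sum_{A:\,A\cap K\ne\varnothing}\Phi_A(\sigma_A)\Big).
\end{equation}
Interactions of range $r$ on $\Z^d$ are included by joining sites at distance at most $r$. So are finite volumes, since a boundary condition can be absorbed into $\Phi$.

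The automaton is built on a decomposition of the graph.

\begin{assumption}[Block structure]\label{ass:blocks}
We are given disjoint non-empty finite sets $K_i\subset V$, the \emph{cores}, no two of which are joined by an edge. Call $D=V\setminus\bigcup_iK_i$ the \emph{interface}. The cliques which meet $D$ are partitioned into finite, possibly empty, families $\A_i$, and a clique meeting both $D$ and $K_i$ belongs to $\A_i$. Put
\[
\Lambda_i=D\cap\bigcup_{A\in\A_i}A .
\]
Each $K_i$ contains an independent set $Y_i$, none of whose points has a neighbour in $D$, such that
\begin{equation}\label{eq:budget}
2^{|Y_i|-1}\ge|\Lambda_i|\,\big(|\Lambda_i|+|K_i|+1\big).
\end{equation}
\end{assumption}

We call $\Lambda_i\cup K_i$ the $i$th \emph{block}. The spins in $Y_i$ will supply the shared randomness. Condition \eqref{eq:budget} asks only for logarithmically many of them, so it can be met even on expanders.

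\begin{lemma}\label{lem:blocks}
Let $g=\lceil60\log_2\Delta\rceil$. There is a block structure on $G$ in which every block has diameter at most $21g$ and at most $2g^2\Delta^{14}$ vertices.
\end{lemma}
\begin{proof}
The proof is in Appendix~\ref{app:blocks}.
\end{proof}

For $x\in D$ let $I(x)=\{i:x\in\Lambda_i\}$. Since $x$ lies in at least one and at most $2^\Delta$ cliques, $1\le|I(x)|\le2^\Delta$.

A \emph{table} for block $i$ is a family of probability measures
\[
z_i^{\xi,\tau}\ \text{ on }\ \{0,1\}^{\Lambda_i}\times S^{K_i},\qquad \xi\in S^{\Lambda_i},\ \tau\in S^{K_i},
\]
each of which is a product over all $|\Lambda_i|+|K_i|$ coordinates. Given tables, the \emph{regenerative automaton} moves from $\sigma$ to $\eta$ as follows.
\begin{itemize}
\item[(A)] Independently for each $i$, draw $(u_i,\eta_{K_i})$ from $z_i^{\xi,\tau}$, where $\xi=\sigma_{\Lambda_i}$ and $\tau=\sigma_{K_i}$.
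\item[(B)] Call $x\in D$ \emph{released} if $u_i(x)=1$ for all $i\in I(x)$. Give the released sites independent uniform spins, and put $\eta_x=\sigma_x$ on the rest of $D$.
\end{itemize}
Different sites use different coordinates of product measures, so the new spins are independent given $\sigma$. Thus we have a PCA, whose range is at most the largest diameter of a block. At an interface site its rule is
\begin{equation}\label{eq:rule}
p_x(s\mid\sigma)=\big(1-\kappa_x(\sigma)\big)1\{s=\sigma_x\}+\frac{\kappa_x(\sigma)}q,
\end{equation}
where the \emph{regeneration probability} $\kappa_x(\sigma)$ is the product over $i\in I(x)$ of the probabilities that $u_i(x)=1$. The rates are positive if all one-coordinate probabilities in the tables are positive.

\section{Invariance}\label{sec:invariance}
Fix an interaction $\Phi$ and a block structure. We must choose the tables so that each Gibbs measure is invariant.

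The guiding observation is simple. Suppose some spins enter the Gibbs weight only through a factor $\psi$, and are regenerated uniformly with probability proportional to $1/\psi$. Then the outflow of mass does not depend on those spins, and so it matches the inflow. We first apply this to every block, ignoring the requirement that the tables be product measures.

\subsection{Regeneration with shared randomness}
Let $\pi_i^\xi$ be the law \eqref{eq:dlr} on $S^{K_i}$. By Assumption~\ref{ass:blocks} it depends on the outside spins only through $\xi=\sigma_{\Lambda_i}$. Define
\[
\psi_i(\sigma)=C_i\exp\Big(-\sum_{A\in\A_i}\Phi_A(\sigma_A)\Big),
\]
with $C_i$ chosen so that $\max\psi_i=1$. This function depends only on the spins in $\Lambda_i\cup(K_i\setminus Y_i)$. Let $\iota_i\in(0,1]$ be a lower bound for all values of $\psi_i$ and of the $\pi_i^\xi$, and put
\[
\omega_i=\frac{\iota_i^2}{8\max(|\Lambda_i|,1)}.
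\]
Write $b_\theta$ for the product of $\Ber(\theta)$ laws on $\{0,1\}^{\Lambda_i}$, and set
\begin{equation}\label{eq:J}
J_i(\cdot\mid\sigma)=b_{\omega_i}+\Big(1-\frac1{\psi_i(\sigma)}\Big)(b_0-b_{\omega_i}).
\end{equation}
This has total mass one, and
\begin{equation}\label{eq:flat}
\psi_i(\sigma)J_i(u\mid\sigma)=b_{\omega_i}(u)\qquad\text{for }u\ne0.
\end{equation}
The non-zero vectors receive total mass at most $|\Lambda_i|\omega_i/\iota_i<1$, so $J_i(\cdot\mid\sigma)$ is a probability measure. Define
\[
\Gamma_i^\xi(u,\eta)=\pi_i^\xi(\eta)\,J_i(u\mid\xi,\eta),\qquad u\in\{0,1\}^{\Lambda_i},\ \eta\in S^{K_i},
\]
and consider the following replacement for step (A).
\begin{itemize}
\item[(A$'$)] Independently for each $i$, draw $(u_i,\eta_{K_i})$ from $\Gamma_i^\xi$, where $\xi=\sigma_{\Lambda_i}$.
\end{itemize}

\begin{lemma}\label{lem:ideal}
Let $\mu$ be a Gibbs measure for $\Phi$. Under $\mu$, the cores are conditionally independent given $\sigma_D$, with laws $\pi_i^{\sigma_{\Lambda_i}}$. Moreover, step \textup{(A$'$)} followed by step \textup{(B)} preserves $\mu$.
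\end{lemma}
\begin{proof}
No clique meets two cores. So when $K$ is a finite union of cores, the law \eqref{eq:dlr} is the product of the corresponding $\pi_i^{\sigma_{\Lambda_i}}$. This depends only on $\sigma_D$, which proves the first claim.

Hence, starting from $\mu$, the configuration $\sigma'$ after step (A$'$) again has law $\mu$. Given $\sigma'$, the $u_i$ are independent with laws $J_i(\cdot\mid\sigma')$.

Fix $x\in D$. Every clique containing $x$ belongs to $\A_i$ for some $i\in I(x)$, and $J_i$ does not depend on $\sigma'_x$ when $i\notin I(x)$. By \eqref{eq:dlr} and Bayes' formula, the conditional law of $\sigma'_x$ given $\sigma'_{V\setminus\{x\}}$ and all the $u_i$ is proportional to
\[
\prod_{i\in I(x)}\psi_i(\sigma')J_i(u_i\mid\sigma').
\]
If $x$ is released, then $u_i\ne0$ for each $i\in I(x)$, and this law is uniform by \eqref{eq:flat}. So performing step (B) at the single site $x$ preserves the joint law of the configuration and the $u_i$. By iteration the same holds for any finite set of sites. This is enough, because a cylinder event involves only finitely many sites.
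\end{proof}

\subsection{Removing the shared randomness}
It remains to write $\Gamma_i^\xi$ as a mixture of strictly positive product measures with the \emph{prescribed} weights $\pi_i^\xi(\tau)$. We need two lemmas. The first produces a signed combination of $b_\theta$ and $b_\omega$ from any given positive weights.

\begin{lemma}[Telescoping]\label{lem:chain}
Let $w_1,\dots,w_k>0$, $t\in\mathbb R$ and $\theta,\omega\in[0,1]$. Put $\rho_l=(t-\sum_{m>l}w_m)/w_l$, and define the possibly signed product measures
\[
a_l=\Ber(\theta)^{\otimes(l-1)}\otimes\Ber\big(\omega+\rho_l(\theta-\omega)\big)\otimes\Ber(\omega)^{\otimes(k-l)}
\]
on $\{0,1\}^k$. Then
\[
\sum_{l=1}^kw_la_l=\Big(\sum_{l=1}^kw_l\Big)b_\omega+t(b_\theta-b_\omega).
\]
\end{lemma}
\begin{proof}
Let $h_l=\Ber(\theta)^{\otimes l}\otimes\Ber(\omega)^{\otimes(k-l)}$ and $d_l=h_l-h_{l-1}$. Then
\[
a_l=h_{l-1}+\rho_ld_l=b_\omega+\sum_{m<l}d_m+\rho_ld_l.
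\]
In the weighted sum the coefficient of $d_l$ is $\sum_{m>l}w_m+w_l\rho_l=t$. Finally, $\sum_ld_l=b_\theta-b_\omega$.
\end{proof}

The second lemma absorbs an arbitrary small error. Call a product probability measure \emph{$\varepsilon$-positive} if all its one-coordinate probabilities are at least $\varepsilon$.

\begin{lemma}[Compensation]\label{lem:comp}
For $n\ge1$ and $\iota>0$ there is $\varepsilon=\varepsilon(n,q,\iota)>0$ with the following property. Let $|K|=n$ and $y\in K$. Let $\zeta_0$ be a measure on $S^K$ of mass at most one with all entries at least $\iota$, and let $w$ be its marginal on $S^{K\setminus\{y\}}$. If a signed measure $\zeta$ has the same mass and $\|\zeta-\zeta_0\|_\infty\le\varepsilon$, then there are $\varepsilon$-positive product measures $m^\tau$ on $S^K$ such that
\[
\zeta=\sum_{\tau\in S^{K\setminus\{y\}}}w(\tau)\,m^\tau .
\]
\end{lemma}
\begin{proof}
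The proof is in Appendix~\ref{app:comp}.
\end{proof}

We can now treat a single block.

\begin{proposition}[Exact product mixtures]\label{prop:mixture}
Let $|\Lambda|=k$, $|K|=n\ge1$, and let $Y\subset K$ satisfy $2^{|Y|-1}\ge k(k+n+1)$. Write $c(\eta)=\eta_{K\setminus Y}$. Let $\pi$ be a law on $S^K$, with all entries at least $\iota>0$, under which the spins in $Y$ are conditionally independent given $c(\eta)$. Let $\psi:S^{K\setminus Y}\to[\iota,1]$ and $\omega=\iota^2/(8\max(k,1))$, and put
\[
\Gamma(u,\eta)=\pi(\eta)\big[b_\omega+t_{c(\eta)}(b_0-b_\omega)\big](u),\qquad t_c=1-\frac1{\psi(c)} .
\]
Then there are $\delta_0$-positive product measures $z^\tau$ on $\{0,1\}^\Lambda\times S^K$, where $\delta_0=\delta_0(k,n,q,\iota)>0$, such that
\[
\sum_{\tau\in S^K}\pi(\tau)\,z^\tau=\Gamma .
\]
\end{proposition}
\begin{proof}
If $k=0$, apply Lemma~\ref{lem:comp} with $\zeta=\zeta_0=\pi$. So let $k\ge1$, which forces $Y\ne\varnothing$.

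\medskip\noindent\emph{Step 1: extrapolation to zero noise.}
Let $\bar\pi$ be the law of $c(\eta)$ under $\pi$, and let $\gamma_y^c$ be the conditional law of $\eta_y$ given $c(\eta)=c$. All entries of $\gamma_y^c$ are at least $\iota$. Define the product measures
\[
v_c^\theta=\bigotimes_{x\in K\setminus Y}\big((1-\theta)\delta_{c_x}+\theta\,\mathrm{Unif}(S)\big)\otimes\bigotimes_{y\in Y}\gamma_y^c .
\]
By conditional independence, $\pi=\sum_c\bar\pi(c)v_c^0$. With $F_c(\theta)=(b_\theta-b_\omega)\otimes v_c^\theta$ we therefore have
\begin{equation}\label{eq:Gamma}
\Gamma=b_\omega\otimes\pi+\sum_c\bar\pi(c)\,t_c\,F_c(0).
\end{equation}

The entries of $F_c(\theta)$ are polynomials in $\theta$ of degree at most $N=k+n$. For $\vartheta\in(0,1)$ take the nodes $\theta_j=\vartheta^{N+1-j}$, $0\le j\le N$. Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
F_c(0)=\sum_{j=0}^N\lambda_jF_c(\theta_j),\qquad\lambda_j=\prod_{j'\ne j}\frac{\theta_{j'}}{\theta_{j'}-\theta_j}.
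\end{equation}
As $\vartheta\to0$, the factors with $j'>j$ tend to $1$ and those with $j'<j$ tend to $0$. Thus $\lambda_0\to1$, and $\lambda_j\to0$ for $j\ge1$. Fix $\vartheta=\vartheta(k,n,q,\iota)$ so small that
\begin{equation}\label{eq:choice}
\vartheta\le\omega,\qquad n\vartheta\le\varepsilon(n,q,\iota^2),\qquad0\le\lambda_0\le2,\qquad|\lambda_j|\le\iota^2\quad(j\ge1).
\end{equation}

\medskip\noindent\emph{Step 2: active configurations.}
Fix $y_*\in Y$ and $s_*\in S$, and call $\tau\in S^K$ \emph{active} if $\tau_{y_*}=s_*$. For each $c$ there are $q^{|Y|-1}\ge k(N+1)$ active configurations with $c(\tau)=c$. Divide them into non-empty classes indexed by $(j,l)$, where $0\le j\le N$ and $1\le l\le k$. Let $w_{c,j,l}\ge\iota$ be the $\pi$-mass of a class, and put $W_{c,j}=\sum_lw_{c,j,l}\le1$.

For each $(c,j)$ apply Lemma~\ref{lem:chain} to these weights, with $\theta=\theta_j$ and $t=\bar\pi(c)t_c\lambda_j$. Call the resulting measures $a_{c,j,l}$. We check that they are strictly positive. Since $-1/\iota\le t_c\le0$, the choice \eqref{eq:choice} gives $-2/\iota\le t\le\iota$. Hence $-3/\iota^2\le\rho_l\le1$, and as $\theta_j\le\omega$,
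\[
\theta_j\le\omega+\rho_l(\theta_j-\omega)\le4\omega/\iota^2\le\tfrac12 .
\]
So all the Bernoulli parameters lie in $[\theta_0,1/2]$.

For $\tau$ in the class $(c,j,l)$ set $z^\tau=a_{c,j,l}\otimes v_c^{\theta_j}$, and write
\[
\alpha=\sum_{c,j}W_{c,j}\,v_c^{\theta_j}.
\]
Lemma~\ref{lem:chain}, followed by \eqref{eq:lagrange} and \eqref{eq:Gamma}, yields
\begin{equation}\label{eq:active}
\begin{split}
\sum_{\tau\text{ active}}\pi(\tau)z^\tau
&=b_\omega\otimes\alpha+\sum_c\bar\pi(c)t_c\sum_j\lambda_jF_c(\theta_j)\\
&=\Gamma-b_\omega\otimes(\pi-\alpha).
\end{split}
\end{equation}

\medskip\noindent\emph{Step 3: inactive configurations.}
These must contribute $b_\omega\otimes\zeta$, where $\zeta=\pi-\alpha$. Let $\alpha_0=\sum_{c,j}W_{c,j}v_c^0$ and $\zeta_0=\pi-\alpha_0$. Then $\zeta$ and $\zeta_0$ have the same mass. Also $\|\zeta-\zeta_0\|_\infty\le n\vartheta$, because $\|v_c^\theta-v_c^0\|_\infty\le n\theta$.

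Since $\sum_jW_{c,j}=\bar\pi(c)\gamma_{y_*}^c(s_*)$, we have
\[
\zeta_0(\eta)=\pi(\eta)\big(1-\gamma_{y_*}^{c(\eta)}(s_*)\big)\ge\iota^2 .
\]
Let $w$ be the marginal of $\zeta_0$ on $S^{K\setminus\{y_*\}}$. By conditional independence, $w(\tau')$ is exactly the $\pi$-mass of the inactive configurations which extend $\tau'$. By \eqref{eq:choice} and Lemma~\ref{lem:comp}, we can write $\zeta=\sum_{\tau'}w(\tau')m^{\tau'}$. For inactive $\tau$ extending $\tau'$ set $z^\tau=b_\omega\otimes m^{\tau'}$. Then
\[
\sum_{\tau\text{ inactive}}\pi(\tau)z^\tau=b_\omega\otimes(\pi-\alpha).
\]
Adding this to \eqref{eq:active} proves the claim, with $\delta_0=\min\{\theta_0/q,\ \varepsilon(n,q,\iota^2)\}$.
\end{proof}

\begin{remark}
Step 1 is the interpolation device by which \cite{Bini} turns approximate tensor decompositions into exact ones. Some of the $\lambda_j$ are negative. The geometric spacing of the nodes makes those coefficients small enough for Lemma~\ref{lem:chain} to absorb them into genuine probability measures.
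\end{remark}

\subsection{The main theorem}

\begin{theorem}[Invariance]\label{thm:main}
Let $\Phi$ be any interaction on a finite or countable graph with degrees at most $\Delta$. There is a PCA on $S^V$ with positive rates and range at most $21\lceil60\log_2\Delta\rceil$ such that $\mu P=\mu$ for every Gibbs measure $\mu$ of $\Phi$.

If $|\Phi_A|\le M$ for all $A$, then the PCA can be chosen so that $p_x(s\mid\sigma)\ge\delta$ for all $x,s,\sigma$, where $\delta>0$ depends only on $\Delta$, $q$ and $M$.
\end{theorem}
\begin{proof}
Consider first an arbitrary block structure. For each $i$ and $\xi$, Proposition~\ref{prop:mixture} applies to $\pi_i^\xi$ and $\psi_i(\xi,\cdot)$. Indeed, the spins in the independent set $Y_i$ are conditionally independent given the others, and \eqref{eq:budget} holds. We obtain strictly positive tables with
\begin{equation}\label{eq:tables}
\sum_\tau\pi_i^\xi(\tau)\,z_i^{\xi,\tau}=\Gamma_i^\xi .
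\end{equation}
Let $P$ be the corresponding regenerative automaton. It has positive rates, and it does not depend on the choice of Gibbs measure.

Let $\sigma$ have law $\mu$ and condition on $\sigma_D$. By the first part of Lemma~\ref{lem:ideal} and \eqref{eq:tables}, the pairs $(u_i,\eta_{K_i})$ drawn in step (A) are then independent with laws $\Gamma_i^{\sigma_{\Lambda_i}}$. So the joint law of $\sigma_D$ and these pairs is the same as under (A$'$). Step (B) uses nothing else, and the second part of Lemma~\ref{lem:ideal} gives $\mu P=\mu$.

Now take the block structure of Lemma~\ref{lem:blocks}, which gives the bound on the range. Its blocks have at most $B=2g^2\Delta^{14}$ vertices, so each meets at most $2^\Delta B$ cliques. If $|\Phi_A|\le M$, we may take
\[
\iota_i=q^{-B}\exp(-2^{\Delta+1}BM)
\]
for all $i$. Only finitely many values of $(k,n)$ occur, so all tables are $\delta_1$-positive for some $\delta_1=\delta_1(\Delta,q,M)>0$. By \eqref{eq:rule} we can take $\delta=\delta_1^{2^\Delta}/q$.
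\end{proof}

\begin{remark}
The automaton agrees with the kernel of Lemma~\ref{lem:ideal} only after averaging over the old core spins. This averaging retains invariance but not detailed balance, so the obstructions for reversible PCAs do not apply.
\end{remark}

\section{Limiting properties}\label{sec:limiting}
Let $V$ be finite and $|\Phi_A|\le M$, and let $\mu$ be the Gibbs measure. By positivity the automaton converges to $\mu$ from every initial state. The uniform bound on the rates also gives a speed of convergence. The argument is a standard use of entropy factorisation; for PCAs with invariant product measures, compare \cite{MT}.

For $f\ge0$ write $\Ent f=\mu[f\log f]-\mu[f]\log\mu[f]$, and let $\Ent_Tf$ be the same quantity under the conditional law given $\sigma_{V\setminus T}$.

\begin{assumption}[Block factorisation]\label{ass:bf}
There is a constant $C$ such that $\Ent f\le C\sum_j\mu[\Ent_{T_j}f]$ for all $f\ge0$ and all partitions $(T_j)$ of $V$.
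\end{assumption}

For nearest-neighbour systems on $\Z^d$, strong spatial mixing implies this with $C$ independent of the volume, \cite{CP}. For pair interactions on bounded-degree graphs, so does spectral independence together with a lower bound on the conditional marginals, \cite{BCCPSV}.

\begin{proposition}\label{prop:mixing}
Under Assumption~\ref{ass:bf}, the automaton of Theorem~\ref{thm:main} satisfies
\[
\max_\sigma\|P^t(\sigma,\cdot)-\mu\|_{\mathrm{TV}}\le C'\sqrt{|V|}\,e^{-c't},
\]
where $C',c'>0$ depend only on $\Delta,q,M$ and $C$.
\end{proposition}
\begin{proof}
Let $(\sigma,\eta)$ be one stationary step, and let $f=d\nu/d\mu$ for a law $\nu$. Then $\E[f(\sigma)\mid\eta]$ is the density of $\nu P$. Writing $H$ for relative entropy, we get
\[
H(\nu\mid\mu)-H(\nu P\mid\mu)=\E\big[\Ent(f(\sigma)\mid\eta)\big].
\]
Let $R$ be the range bound in Theorem~\ref{thm:main}. A greedy colouring partitions $V$ into $m\le\Delta^{2R+1}$ sets, in each of which distinct points are more than $2R$ apart. Let $T$ be one of these sets.

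For $x\in T$, the law of $\eta$ on the ball of radius $R$ about $x$ depends on $\sigma_T$ only through $\sigma_x$. It dominates $a$ times the uniform law, where $a=\delta^{\Delta^{R+1}}$. Sites outside these disjoint balls do not read $\sigma_T$. So we may generate $\eta$ by first choosing a set $I\subset T$, which contains each point with probability $a$ independently of everything else, and filling the balls about the points of $I$ uniformly. The other balls use their residual laws.

Now $\eta$ is conditionally independent of $\sigma$ given $(I,\sigma_{V\setminus I})$. Further conditioning reduces the expected entropy, so
\[
\E\big[\Ent(f(\sigma)\mid\eta)\big]\ge\E\,\mu[\Ent_If]\ge a\,\mu[\Ent_Tf].
\]
The last step is Shearer's inequality for the product law of $\sigma_T$ given $\sigma_{V\setminus T}$; see \cite{CMT}. Averaging over the $m$ sets and using Assumption~\ref{ass:bf} gives
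\[
H(\nu P\mid\mu)\le\Big(1-\frac a{mC}\Big)H(\nu\mid\mu).
\]
Since $H(\nu\mid\mu)\le|V|(\log q+2^{\Delta+1}M)$, Pinsker's inequality finishes the proof.
\end{proof}

\section{Examples}\label{sec:examples}
The invariance proof works for any block structure. On lattices there are simpler choices than that of Lemma~\ref{lem:blocks}.

\subsection{Periodic interactions}
\begin{corollary}\label{cor:lattice}
Let $\Phi$ be a finite-range interaction on $\Z^d$ which is invariant under a finite-index group of translations. For some $L$ there is a finite-range PCA with positive rates which commutes with the translations in $L\Z^d$ and preserves every Gibbs measure of $\Phi$.
\end{corollary}
\begin{proof}
Join sites at $\ell^\infty$ distance at most $r$, where $r\ge1$ bounds the range of $\Phi$. Take $L$ large and such that $\Phi$ is $L\Z^d$-invariant. For $i\in L\Z^d$ put
\[
K_i=i+\{r,\dots,L-1\}^d,\qquad Y_i=i+\big(\{2r,\dots,L-1-r\}\cap(r+1)\Z\big)^d .
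\]
Assign a clique meeting $D$ to the core it meets, if there is one. Otherwise assign it to the $i$ for which its lexicographically first point lies in $i+\{0,\dots,L-1\}^d$. Each block has at most $(L+2r)^d$ sites, while $|Y_i|$ has order $L^d$. So \eqref{eq:budget} holds for large $L$. Use translates of one table for all blocks.
\end{proof}

\subsection{The square-lattice Ising model}
\begin{corollary}\label{cor:ising}
For every inverse temperature and external field there is a PCA on $\{-1,1\}^{\Z^2}$ with positive rates which preserves all Gibbs measures of the nearest-neighbour Ising model. It commutes with the translations in $8\Z^2$, and each site reads only sites within $\ell^\infty$ distance $8$.
\end{corollary}
\begin{proof}
Use the nearest-neighbour graph, the cores $K_i=i+\{1,\dots,7\}^2$ for $i\in8\Z^2$, and the assignment above with $L=8$. Then $\Lambda_i$ lies on the boundary of the square $i+\{0,\dots,8\}^2$, so $|\Lambda_i|\le32$ and $|K_i|=49$. Let $Y_i$ consist of the $13$ points of $i+\{2,\dots,6\}^2$ with even coordinate sum. Condition \eqref{eq:budget} holds because $2^{12}=4096\ge2624=32\cdot82$.
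\end{proof}

Below the critical temperature, in zero field, this single automaton preserves both the plus and the minus phase. The same blocks serve for any nearest-neighbour model on $\Z^2$, including Potts models and spin glasses. For spin glasses the table of a block depends on its couplings.

\section{Conclusions}\label{sec:conclusions}
Independent parallel updating places no restriction on the invariant Gibbs measure. On every bounded-degree graph, and at every temperature, a local rule with positive rates preserves it exactly, without a clock or additional states.

This is an existence result. The lower bound on the rates is extremely small and the tables are large, so the construction is not a competitive sampler as it stands.

Two questions remain. First, the blocks break the symmetry of the graph. We do not know whether, for a translation-invariant interaction on $\Z^d$, the same finite-range rule can be used at every site. Such a rule would have to act on large constant regions, where the configuration singles out no block structure. Second, we do not know whether the range must grow with $\Delta$. The factor $\log\Delta$ comes only from \eqref{eq:budget}.

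\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}
We may treat each component separately, so let $G$ be connected. A ball of radius $r$ has at most $\Delta^{r+1}$ vertices.

Choose a maximal set $Z\subset V$ with pairwise distances at least $4$. Every vertex is within distance $3$ of $Z$. Join two points of $Z$ when their distance is at most $7$. The resulting graph $G_Z$ has degrees at most $\Delta^8$. It is connected, as one sees by replacing each vertex of a path in $G$ by a nearest point of $Z$.

If $|Z|<g$, then $G$ has at most $g\Delta^4$ vertices and diameter at most $7g$. Take $V$ as the only core. The interface is empty and \eqref{eq:budget} is trivial.

Otherwise choose a maximal family $(Y_i)$ of disjoint connected subsets of $G_Z$, each with exactly $g$ points. By maximality, each component of the rest of $G_Z$ has fewer than $g$ points. It is adjacent to some $Y_i$, and we attach it to one such set. Let $Z_i$ be the union of $Y_i$ and the components attached to it. Then $|Z_i|\le g+g^2\Delta^8\le2g^2\Delta^8$, and $Z_i$ has diameter at most $21(g-1)$ in $G$.

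Send each vertex of $G$ to a nearest point of $Z$, and let $V_i$ be the set of vertices sent to $Z_i$. Let $K_i$ consist of $Y_i$ and its neighbours. Since points of $Z$ are at least $4$ apart, $K_i\subset V_i$, no edge joins distinct cores, and $Y_i$ is an independent set with no neighbour in $D$. Assign a clique meeting $D$ to the core it meets, if there is one, and otherwise to some $i$ for which it meets $V_i$.

Every vertex of the $i$th block lies in $V_i$ or is adjacent to it. So the block has diameter at most $21(g-1)+8\le21g$. Its size is at most
\[
(\Delta+1)\Delta^4|Z_i|\le2g^2\Delta^{14}=:B .
\]
The right side of \eqref{eq:budget} is at most $(B-1)(B+1)<4g^4\Delta^{28}$. Our choice of $g$ gives $\Delta^{28}\le2^{g/2}$, and $8g^4\le2^{g/2}$ because $g\ge60$. Hence $4g^4\Delta^{28}\le2^{g-1}$, which proves \eqref{eq:budget}. \qed

\subsection{Proof of Lemma~\ref{lem:comp}}\label{app:comp}
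Put $K'=K\setminus\{y\}$ and $X=S^{K'}$. Implicit constants depend only on $n,q,\iota$. We will take $\varepsilon=h^2$ for a sufficiently small $h>0$. We first match the marginal of $\zeta$ on $X$, and then solve a linear system for the spin at $y$.

Write $\tau\sim\eta$ if $\tau,\eta\in X$ differ at exactly one site, and let
\[
\mathcal L\varphi(\eta)=\sum_{\tau\sim\eta}\big(\varphi(\tau)-\varphi(\eta)\big).
\]
This is the Laplacian of a connected graph, so it is invertible on the functions with sum zero. Let $\mathcal C$ be the compact convex set of such functions with $\|\varphi\|_\infty\le h/4$. For $\varphi\in\mathcal C$, $\tau\in X$ and $x\in K'$ define
\[
m_x^\tau(s)=\frac{h+\varphi(\tau)-\varphi(\tau^{x\to s})}{w(\tau)}\qquad(s\ne\tau_x),
\]
where $\tau^{x\to s}$ is $\tau$ with its spin at $x$ changed to $s$. Give the remaining mass to $\tau_x$. The displayed entries lie in $[h/2,3h/(2\iota)]$, so for small $h$ each $m_x^\tau$ is a probability vector with entries at least $h/2$.

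Let $Q_\varphi(\tau,\cdot)=\bigotimes_{x\in K'}m_x^\tau$. Expanding the product to first order gives
\[
wQ_\varphi=w+2\mathcal L\varphi+r(\varphi),\qquad\|r(\varphi)\|_\infty=O(h^2).
\]
The remainder $r(\varphi)$ is continuous in $\varphi$, and it has sum zero because $Q_\varphi$ is stochastic.

Write the marginal of $\zeta$ on $X$ as $w+e$. Then $e$ has sum zero and $\|e\|_\infty\le qh^2$. The continuous map
\[
\varphi\longmapsto(2\mathcal L)^{-1}\big(e-r(\varphi)\big)
\]
takes values of size $O(h^2)$, so it sends $\mathcal C$ into itself for small $h$. By Brouwer's theorem it has a fixed point. The corresponding matrix $Q=Q_\varphi$ satisfies $wQ=w+e$.

Since $Q$ differs from the identity by $O(h)$, it is invertible, and $Q^{-1}$ also differs from the identity by $O(h)$. Define
\[
m_y^\tau(s)=\frac1{w(\tau)}\sum_{\eta\in X}\zeta(\eta,s)\,Q^{-1}(\eta,\tau).
\]
These numbers sum to one over $s$, because $\sum_s\zeta(\cdot,s)=wQ$. For small $h$ they also satisfy
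\[
m_y^\tau(s)=\frac{\zeta_0(\tau,s)}{w(\tau)}+O(h)\ge\frac\iota2 .
\]
Thus $m^\tau=Q(\tau,\cdot)\otimes m_y^\tau$ is an $h^2$-positive product measure, and
\[
\sum_\tau w(\tau)\,Q(\tau,\eta)\,m_y^\tau(s)=\zeta(\eta,s),
\]
as required. \qed

\end{document}
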